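\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{Chern slopes of surfaces with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29, 14E20, 14C22}
\keywords{Surfaces of general type, Chern numbers, Picard number, Galois covers, Noether--Lefschetz theorem}

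\begin{document}

\begin{abstract}
The Chern slope of a minimal surface of general type is the ratio $c_1^2/c_2$. We prove that every rational number $r$ with $1/2<r<8/3$ is the Chern slope of infinitely many surfaces with Picard number one. For $r>2$ these surfaces have positive signature and are not ball quotients. More generally, every smooth projective surface has finite covers with ample canonical class, with slope $r$, and with the same Picard group after tensoring with $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Chern slope} of a minimal complex surface of general type $X$ is the rational number $c_1^2(X)/c_2(X)$. It is at most $3$, with equality exactly for the quotients of the ball, and it is greater than $2$ exactly when the signature of $X$ is positive. A.~Sommese proved in \cite{So} that every rational number in $[1/5,3]$ is a Chern slope.

We ask which slopes remain when $X$ is required to have Picard number $\rho(X)=1$. The corresponding question with a condition on the fundamental group has been studied at length. For simply connected surfaces see \cite{Pe,MT} and the density theorem of Roulleau and Urz\'ua \cite{RU}; for other groups see \cite{TU,FL}. However, each surface of positive signature constructed in these papers maps onto a surface with a fibration or with a negative curve, and so has $\rho\geq2$.

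Surfaces with $\rho=1$ are easy to find among complete intersections and among cyclic covers of the plane, but these have slope less than $2$. At the other extreme, the fake projective planes \cite{Mu} and the arithmetic surfaces of Blasius and Rogawski \cite{BR} have $\rho=1$ and slope $3$. We have found in the literature no surface with $\rho=1$ and slope strictly between $2$ and $3$. Surfaces with $\rho=1$ and large signature also came up in Beauville's numerical test for the existence of Ulrich bundles \cite{Be}; Anghel \cite{An} recently applied that test after freeing it from the hypothesis $\rho=1$.

Our main result shows that between $1/2$ and $8/3$ the rational Picard group imposes no restriction on the slope.

\begin{theorem}\label{thm main}
Let $r$ be a rational number with $1/2<r<8/3$.
\begin{enumerate}
\item Let $S$ be any smooth projective surface. There exist smooth projective surfaces $X$, with $c_2(X)$ arbitrarily large, and finite morphisms $f\colon X\to S$ such that $K_X$ is ample, $c_1^2(X)=r\,c_2(X)$, and
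\[
f^*\colon \Pic(S)\otimes\QQ\longrightarrow\Pic(X)\otimes\QQ
\]
is an isomorphism. In particular $\rho(X)=\rho(S)$ and $q(X)=q(S)$.

\medskip

\item For every integer $q\geq0$ with $q\neq1$ there exist minimal surfaces of general type $X$, with $c_2(X)$ arbitrarily large, such that
\[
\rho(X)=1,\qquad q(X)=q,\qquad c_1^2(X)/c_2(X)=r.
\]
\end{enumerate}
\end{theorem}

The value $q=1$ has to be excluded in (2) because of the Albanese fibration. In terms of $\chi(\oo_X)$, the theorem realizes every rational value of $K_X^2/\chi(\oo_X)$ strictly between $4$ and $96/11$.

The theorem does not determine all the slopes of surfaces with $\rho=1$: we do not know whether any number in $[8/3,3)$ occurs. Moreover our examples are never simply connected, see Remark \ref{rem limits}.

The proof starts from a smooth Galois cover of slope $8/3$ of an abelian surface, branched along nine elliptic curves. We pull it back by isogenies, as Hirzebruch did in \cite{Hi}. This gives Galois covers $Z_n\to\PP^2$ with groups of bounded order, whose canonical class is an arbitrarily large multiple of the pullback of a line. Towers of orbifold structures on $\PP^2$ of this kind were considered by Uluda\u{g} \cite{Ul}.

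We have no control on $\Pic(Z_n)$, but its invariant part has rank one. So we pass to a finite cover of $Z_n$ on which the group acts freely, and take the quotient. Here we adapt the Godeaux--Serre construction \cite{Se58}, in the spirit of Kresch and Vistoli \cite{KV}. We cut a join rather than a projective bundle, so that no new divisor class appears. The ramification introduced in this step can be kept bounded as $n$ grows, so its effect on the slope is arbitrarily small. Finally, some double covers bring the slope to the prescribed value. The Picard groups are controlled throughout by two theorems of Ravindra and Srinivas \cite{RS06,RS09}.

The paper is divided as follows.

In Section \ref{sec prelim} we recall what we need about Chern numbers, class groups and quadratic forms.

In Section \ref{sec general} we describe the two operations that preserve the rational Picard group, see Propositions \ref{prop double} and \ref{prop join}.

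In Section \ref{sec Z} we construct the surfaces $Z_n$, see Proposition \ref{prop tower}.

In Section \ref{sec proof} we prove Theorem \ref{thm main}.

\medskip

\textbf{Notation and conventions.}

The ground field is $\CC$. A \emph{surface} is smooth, projective and connected, unless we say otherwise. Its Picard number is $\rho$ and its irregularity is $q$. Numerical equivalence of $\QQ$-divisors is written $\equiv$. For a normal variety $T$ we denote by $\Cl(T)$ the group of Weil divisors modulo linear equivalence, and by $\omega_T$ the reflexive canonical sheaf. For an abelian group $M$ we put $M_\QQ=M\otimes\QQ$.

If a surface $Y$ is given together with a finite morphism to $\PP^2$, then $H_Y$ is the pullback of a line.

\section{Preliminaries}\label{sec prelim}

\subsection{Chern numbers}
For a surface $Y$ we set
\[
p(Y)=c_1^2(Y)-2c_2(Y)=2\deg\operatorname{ch}_2(T_Y).
\]
This is three times the signature. We prefer it to $c_2$ because $\operatorname{ch}_2$ is additive in exact sequences. If $K_Y$ is ample, then
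\begin{equation}\label{eq tau}
c_1^2(Y)=r\,c_2(Y)\quad\Longleftrightarrow\quad p(Y)=\tau K_Y^2,\qquad\text{where }\ \tau=1-\frac2r .
\end{equation}
The range $1/2<r<8/3$ corresponds to $-3<\tau<1/4$.

\subsection{Class groups of hyperplane sections}
Let $T$ be a normal projective variety of dimension at least $2$, and let $g\colon T\to\PP^N$ be a finite morphism. A \emph{hyperplane section} of $T$ is the pullback of a hyperplane. By Bertini's theorems a general one is normal and irreducible, and it is smooth wherever $T$ is smooth.

\begin{theorem}[Ravindra--Srinivas]\label{thm RS}
Let $T$ and $g$ be as above and let $Y$ be a hyperplane section. The restriction $\Cl(T)\to\Cl(Y)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $\dim T\geq4$ and $Y$ is general \cite[Theorem 1]{RS06};
\item $\dim T=3$, the sheaf $(g_*\omega_T)(1)$ is globally generated, and $Y$ is very general \cite[Theorem 1]{RS09}.
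\end{enumerate}
\end{theorem}

It is important for us that $g$ need not be birational onto its image. We shall also use that, if a finite group $G$ acts on a normal quasi-projective variety $Y$, then pullback gives an isomorphism
\begin{equation}\label{eq invariants}
\Cl(Y/G)_\QQ\simeq\Cl(Y)_\QQ^{\,G},
\end{equation}
see \cite[Example 1.7.6]{Fu}.

\begin{lemma}\label{lemma regularity}
Let $T$ be a normal projective variety of dimension $m$ with finitely many singular points, and let $\gamma\colon T\to\PP^N$ be finite. Then $\gamma_*\omega_T$ is $(m+1)$-regular. In particular, for $j\geq m+1$ the sheaf $(\gamma_*\omega_T)(j)$ is globally generated, and the multiplication maps
\[
H^0(\oo_{\PP^N}(i))\otimes H^0\big((\gamma_*\omega_T)(j)\big)\longrightarrow H^0\big((\gamma_*\omega_T)(i+j)\big),\qquad i\geq0,
\]
are surjective.
\end{lemma}
\begin{proof}
Let $\mu\colon T'\to T$ be a resolution. The Grauert--Riemenschneider and Kawamata--Viehweg vanishing theorems give $H^i(T,\mu_*\omega_{T'}\otimes\gamma^*\oo(j))=0$ for $i,j>0$. The inclusion $\mu_*\omega_{T'}\subset\omega_T$ has a cokernel of finite length, so the same vanishing holds for $\omega_T$. This gives the regularity. The rest is Mumford's theorem \cite[Theorem 1.8.3]{La}.
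\end{proof}

\subsection{Positive zeros of quadratic forms}

\begin{lemma}\label{lemma Meyer}
Let $Q$ be a quadratic form on $\RR^n$ with rational coefficients and of rank at least $5$. If $Q$ takes both signs on $\RR_{>0}^n$, then it has a zero whose coordinates are positive integers.
\end{lemma}
\begin{proof}
By connectedness $Q$ has a zero in $\RR_{>0}^n$. The nondegenerate form induced by $Q$ on the quotient by its radical is indefinite. By Meyer's theorem \cite[Chapter IV, \S3.2]{Se73} it defines a smooth quadric with a rational point. Projection from this point shows that the rational points of the quadric are dense among its real points. Since the radical is defined over $\QQ$, the rational zeros of $Q$ are dense among its real zeros. So there is a rational zero in $\RR^n_{>0}$, and we clear denominators.
\end{proof}

\section{General results on covers with the same rational Picard group}\label{sec general}

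In this section we give two ways of producing a new surface from given ones. In each case we compute the Picard group, the canonical class and the invariant $p$.

\subsection{Double covers}
For sufficiently ample branch curves, the Picard number of a very general double cover was determined by Buium \cite{Bu}. We need a version in which the degree of the branch curve may be small compared with the canonical class.

\begin{proposition}\label{prop double}
Let $X$ be a surface, let $\varphi\colon X\to\PP^2$ be finite, and let $b\geq3$ be an integer. There exist a surface $X'$ and a double cover $\pi\colon X'\to X$ such that $\pi^*\colon\Pic(X)\to\Pic(X')$ is an isomorphism and
\[
K_{X'}\equiv\pi^*K_X+bH_{X'},\qquad \frac{p(X')}{H_{X'}^2}=\frac{p(X)}{H_X^2}-3b^2 .
\]
\end{proposition}
\begin{proof}
Put $\LL=\varphi^*\oo(b)$ and $R=\bigoplus_{i\geq0}H^0(X,\LL^i)$. Let $T=\Proj R[y]$, where $\deg y=1$. This is a normal projective threefold. The complement $U$ of its vertex is the total space $\pi\colon U\to X$ of $\LL$. Hence $\Cl(T)=\Pic(U)=\pi^*\Pic(X)$.

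The linear system
\[
V=H^0(\oo_{\PP^2}(2b))\oplus yH^0(\oo_{\PP^2}(b))\oplus\CC y^2\subset H^0(\oo_T(2))
\]
has no base points, so it defines a finite morphism $g$. We check that $(g_*\omega_T)(1)$ is globally generated. Since $\omega_T$ is reflexive and $\omega_U=\pi^*(\omega_X\otimes\LL^{-1})$, we have
\[
M_j:=H^0\big((g_*\omega_T)(j)\big)=\bigoplus_{i\geq0}y^iH^0(X,\omega_X\otimes\LL^{2j-1-i}).
\]
Let $j\geq1$. The summands of $M_{j+1}$ with $i\geq2$ form $y^2M_j$. Since $(2j-1)b\geq3$, Lemma \ref{lemma regularity} applied to $\varphi$ shows that the summands with $i=0,1$ are contained in $V\cdot H^0(\omega_X\otimes\LL^{2j-1})$. Thus $M_{j+1}=V\cdot M_j$ for all $j\geq1$, and $M_1$ generates $(g_*\omega_T)(1)$.

Let $X'$ be a very general member of $V$. It misses the vertex, it is smooth, and it is a double cover of $X$. By Theorem \ref{thm RS}(2), $\pi^*\colon\Pic(X)\to\Pic(X')$ is an isomorphism. In the Grothendieck group of $X'$ we have $T_{X'}=\pi^*(T_X+\LL-\LL^2)$, which gives the two formulae.
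\end{proof}

\subsection{Complete intersections in the quotient of a join}
We fix the following data:
\begin{itemize}
\item a finite group $G$ and a positive multiple $e$ of its order;
\item a representation $W$ of $G$, of dimension $w$, in which the fixed subspace of every nontrivial element has codimension at least $3$;
\item a surface $S$ with a very ample divisor $L$.
\end{itemize}
For $W$ one can take three copies of the regular representation. We put
\begin{equation}\label{eq alpha beta}
d=4e,\qquad \alpha=(w+3)d-w,\qquad \beta=(w+3)d^2-w .
\end{equation}
The point of the next proposition is that $\alpha$ and $\beta$ do not depend on $Z$ or on $a$.

\begin{proposition}\label{prop join}
Let $Z$ be a surface with an action of $G$ such that $Z/G=\PP^2$, and suppose that $K_Z\equiv kH_Z$ with $k\in\QQ$. Let $a$ be a positive integer. There exists a surface $X$ with finite morphisms $f\colon X\to S$ and $X\to\PP^2$ such that:
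\begin{enumerate}
\item $f^*\colon\Pic(S)_\QQ\to\Pic(X)_\QQ$ is an isomorphism;
\item $f^*L\equiv aH_X$ and $K_X\equiv f^*K_S+(k+\alpha a)H_X$;
\item $\displaystyle \frac{p(X)}{H_X^2}=\frac{p(Z)}{H_Z^2}+\Big(\frac{p(S)}{L^2}-\beta\Big)a^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf The ambient variety.} Let $C_Z$ and $C_S$ be the spectra of the section rings of $(Z,aH_Z)$ and $(S,L)$. They are normal cones of dimension $3$. The complements $C_Z^*$ and $C_S^*$ of their vertices are $\CC^*$-bundles over $Z$ and $S$. The group $G$ acts on $C_Z$ because $H_Z$ comes from $Z/G$, and we let it act trivially on $C_S$. With $\CC^*$ acting with weight one on each factor, set
\[
\widetilde J=\big((C_Z\times C_S\times W)\setminus\{0\}\big)/\CC^*,\qquad
\widetilde U=(C_Z^*\times C_S^*\times W)/\CC^*,\qquad J=\widetilde J/G .
\]
Then $\widetilde J$ and $J$ are normal projective varieties of dimension $w+5$. The open set $\widetilde U$ is smooth and its complement has codimension $3$.

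Suppose that $\sigma\in G$ fixes the class of $(c,c',v)$ in $\widetilde U$. Since $\CC^*$ acts freely on $C_S^*$, we must have $\sigma v=v$. So there is a closed subset $\Sigma\subset J$ of codimension at least $3$ such that the preimage of $J\setminus\Sigma$ is contained in $\widetilde U$ and $G$ acts freely on it. In particular $J\setminus\Sigma$ is smooth.

\medskip

{\bf Its class group.} We omit pullbacks from the notation. The variety $\widetilde U$ is a vector bundle over the $\CC^*$-bundle on $Z\times S$ associated with $aH_Z-L$. Therefore
\[
\Pic(\widetilde U)=\Pic(Z\times S)/\ZZ(aH_Z-L),
\]
and $\oo_{\widetilde J}(1)$ restricts to $aH_Z=L$ on $\widetilde U$. We tensor with $\QQ$ and keep only the $G$-invariant part. Applying \eqref{eq invariants} to $\widetilde U$ and to $Z\times S$ we find
\[
\Cl(J)_\QQ=\Cl(\widetilde U/G)_\QQ=\Pic(\PP^2\times S)_\QQ\big/\QQ(aH_{\PP^2}-L).
\]
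Hence pullback along $\widetilde U/G\to S$ gives an isomorphism $\Pic(S)_\QQ\simeq\Cl(J)_\QQ$.

\medskip

{\bf The surface.} The $G$-invariant functions of degree $e$ on $C_Z\times C_S\times W$ have no common zero other than the origin. Indeed, on $C_Z$ we have the forms of degree $ae$ on $\PP^2$, and on $C_S$ the sections of $eL$. Given $0\neq v\in W$, choose a linear form $\ell$ with no zero on the orbit of $v$; then a suitable power of $\prod_{\sigma\in G}\sigma^*\ell$ is an invariant of degree $e$ which does not vanish at $v$.

These functions define a finite morphism $\gamma\colon J\to\PP^N$. Let $g$ be its composition with the fourth Veronese embedding. Cutting $J$ successively by $w+2$ general hyperplane sections for $g$, we obtain a normal threefold $T$. It meets $\Sigma$ in a finite set and is smooth elsewhere. By Lemma \ref{lemma regularity} the sheaf $(\gamma_*\omega_T)(4)$ is globally generated, and hence so is $(g_*\omega_T)(1)$.

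Let $X$ be a very general hyperplane section of $T$. It is a smooth surface disjoint from $\Sigma$, so it maps to $S$ and to $Z/G=\PP^2$. By Theorem \ref{thm RS} the restrictions $\Cl(J)\to\Cl(T)\to\Pic(X)$ are isomorphisms. This proves (1).

\medskip

{\bf Its invariants.} The preimage $\widetilde X\subset\widetilde U$ of $X$ is \'etale over $X$, so we may check the remaining statements on $\widetilde X$. There the class $aH_Z=L$ is ample. Consequently $\widetilde X\to Z$ and $\widetilde X\to S$ are finite, and so are $X\to\PP^2$ and $f$.

The normal bundle of $\widetilde X$ is $\oo(dL)^{\oplus(w+3)}$. Therefore, in the Grothendieck group of $\widetilde X$,
\[
T_{\widetilde X}=T_Z+T_S+\oo+w\,\oo(L)-(w+3)\,\oo(dL).
\]
Taking $c_1$ gives $K_{\widetilde X}=K_Z+K_S+\alpha L$, which is (2). Taking $2\operatorname{ch}_2$ gives
\[
p(\widetilde X)=\deg(\widetilde X/Z)\,p(Z)+\deg(\widetilde X/S)\,p(S)-\beta a^2H_{\widetilde X}^2 .
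\]
Since $\deg(\widetilde X/Z)=H_{\widetilde X}^2/H_Z^2$ and $\deg(\widetilde X/S)=a^2H_{\widetilde X}^2/L^2$, we obtain (3).
\end{proof}

\section{Galois covers of $\PP^2$ with slope $8/3$}\label{sec Z}

In this section we construct the surfaces to which Proposition \ref{prop join} will be applied.

\subsection{Nine elliptic curves on an abelian surface}\label{subsec nine}
Let $E$ be the Fermat cubic $x_0^3+x_1^3+x_2^3=0$, and let $\Delta\simeq(\ZZ/3\ZZ)^2$ be its group of diagonal automorphisms. For $i\neq j$, the map $(x_i^3:x_j^3)\colon E\to\PP^1$ is the quotient by $\Delta$.

Let $F_i=E\cap\{x_i=0\}$. This is an orbit of three points, each with stabilizer the subgroup $\Delta_i$ of order $3$ that rescales $x_i$. All the other points of $E$ have trivial stabilizer.

Put $A=E\times E$, with coordinates $(x,y)$, and let $B\subset A$ be the union of the graphs of the nine elements of $\Delta$. The singular points of $B$ are the $27$ points of $\bigcup_iF_i\times F_i$. They are ordinary triple points, and each graph contains nine of them.

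We choose the origin of $E$ in $F_2$. Then $\Delta_2\times\Delta_2$ and the exchange of the two factors generate a group $G_0$ of automorphisms of the abelian variety $A$, and $G_0$ preserves $B$. Since $(x_0:x_1)\colon E\to\PP^1$ is the quotient by $\Delta_2$, we have
\[
A/G_0=\Sym^2\PP^1=\PP^2,\qquad \oo_A(H_A)=\oo_E(1)\boxtimes\oo_E(1),\qquad H_A^2=18 .
\]

\begin{lemma}\label{lemma pencil}
Let $i\neq j$, and consider the sections $u=x_iy_j$ and $v=x_jy_i$ of $\oo_A(H_A)$.
\begin{enumerate}
\item The divisor of $u^3-v^3$ is $B$. In particular $B\equiv3H_A$.
\item The common zeros of $u$ and $v$ are the points of $(F_i\times F_i)\cup(F_j\times F_j)$. At each of them, $u$ and $v$ are local coordinates in any trivialization of $\oo_A(H_A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor of $u^3-v^3$ is the pullback of the diagonal under $A\to E/\Delta\times E/\Delta$. This map is \'etale at the general point of each graph, which gives (1). For (2), note that $x_i$ and $x_j$ have no common zero on $E$, and that $x_i$ has a simple zero at each point of $F_i$.
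\end{proof}

\subsection{A smooth cover branched along $B$}
A double cover branched along $B$ would be singular over the triple points. To obtain a smooth cover we use the identity
\[
(s^2+t^2)^2-(s^2-t^2)^2-(2st)^2=0 .
\]
Let $\zeta$ be a primitive cube root of unity, and let $\ell_h=\zeta^h(u-\zeta^hv)$ for $h=0,1,2$. These three linear forms on $\CC^2$ have sum zero and product $u^3-v^3$. So the equations
\[
\ell_0=(s^2+t^2)^2,\qquad \ell_1=-(s^2-t^2)^2,\qquad \ell_2=-(2st)^2
\]
define a finite map $\Phi\colon\CC^2\to\CC^2$, $(s,t)\mapsto(u,v)$. It has degree $16$, and it is invariant under the $16$ monomial matrices whose two nonzero entries are fourth roots of unity with product $\pm1$. Hence it is the quotient by this group. Its Jacobian is a nonzero multiple of $st(s^4-t^4)$. Thus $\Phi$ is branched exactly along $u^3=v^3$, with ramification index $2$, and $\Phi^{-1}(0)=\{0\}$.

\begin{construction}\label{constr Z}
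Denote by $[n]$ the multiplication by $n$ on $A$. The class $[2]^*H_A$ is algebraically equivalent to $4H_A$, and $\Pic^0(A)$ is divisible. So $[2]^*\oo_A(H_A)\simeq\mathcal M^{4}$ for some line bundle $\mathcal M$. With $u,v$ as in Lemma \ref{lemma pencil}, let $Y_{ij}$ be the subscheme of the total space of $\mathcal M\oplus\mathcal M$ defined by
\[
\Phi(s,t)=\big([2]^*u,[2]^*v\big).
\]
We regard $Y_{ij}$ as a finite cover of $A$ through the bundle projection followed by $[2]$. It need not be smooth or irreducible.

Choose an irreducible component of $Y_{01}$ and one of $Y_{12}$. Take the smallest Galois extension of $\CC(\PP^2)=\CC(A)^{G_0}$ which contains their function fields. We let $G$ be its Galois group and $Z$ the normalization of $\PP^2$ in it. There is a surjection $G\to G_0$, and the quotient by its kernel is a $G$-equivariant morphism $\pi\colon Z\to A$.
\end{construction}

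\begin{proposition}\label{prop Z}
The surface $Z$ is smooth, $K_Z\equiv\frac32\pi^*H_A$, and $p(Z)=\frac14K_Z^2$. In particular $Z$ has slope $8/3$.
\end{proposition}
\begin{proof}
Locally on $A$, in the analytic topology, $Y_{ij}$ is a disjoint union of copies of the pullback of $\Phi$ along $(u,v)$. By Lemma \ref{lemma pencil} it is \'etale over $A\setminus B$, and it has ramification index $2$ along every curve above $B$. Since $G_0$ preserves $B$, the same holds for all the Galois conjugates of the two chosen components. By Abhyankar's lemma it holds for their compositum $Z$. In particular $Z$ is smooth outside the preimage of the triple points.

Let $P\in F_i\times F_i$ be a triple point. Among $Y_{01}$ and $Y_{12}$ take one having $i$ as an index, and use the corresponding $u,v$ as coordinates at $P$. Let $D\subset\CC^2$ be a small ball centred at $0$, so that $U=\Phi(D)$ is a neighbourhood of $P$. Let $Z_U$ be a connected component of $\pi^{-1}(U)$.

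The covers $D\to U$ and $Z_U\to U$ have the same branch curve and the same ramification index. Hence the normalization of $D\times_UZ_U$ is \'etale over $D\setminus\{0\}$, which is simply connected. It follows that there is a morphism $D\to Z_U$ over $U$, and so $\deg(Z_U/U)\leq16$.

On the other hand $Z$ dominates the chosen component of $Y_{01}$ or $Y_{12}$, which over $U$ is a disjoint union of copies of $D$. So there is also a finite morphism $Z_U\to D$ over $U$. It must have degree one, and therefore $Z_U\simeq D$. This proves that $Z$ is smooth.

Let $m=\deg\pi$. The ramification formula gives $K_Z\equiv\frac12\pi^*B\equiv\frac32\pi^*H_A$, and so $K_Z^2=\frac{81}{2}m$. The smooth locus of $B$ has Euler number $-81$, and $A\setminus B$ has Euler number $81-27=54$. A fibre of $\pi$ has $m$ points outside $B$, $m/2$ points over a smooth point of $B$, and $m/16$ points over a triple point. Thus
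\[
c_2(Z)=m\Big(54-\frac{81}{2}+\frac{27}{16}\Big)=\frac{243}{16}m,\qquad
p(Z)=\frac{81}{2}m-\frac{243}{8}m=\frac{81}{8}m=\frac14K_Z^2 .\qedhere
\]
\end{proof}

\subsection{Pulling back by isogenies}

\begin{proposition}\label{prop tower}
For every $n\geq1$ there exist a subgroup $G_n\subset G$ and a surface $Z_n$ with an action of $G_n$ such that $Z_n/G_n=\PP^2$ and
\[
K_{Z_n}\equiv kH_{Z_n},\qquad \frac{p(Z_n)}{H_{Z_n}^2}=\frac{k^2}{4},\qquad\text{where }\ k=\frac{3n^2}{2}.
\]
\end{proposition}
\begin{proof}
Consider the fibre product
\[
Z_n'=\{(z,\xi)\in Z\times A\ :\ \pi(z)=n\xi\}.
\]
Since $G_0$ commutes with $[n]$, the group $G$ acts diagonally on $Z_n'$. The second projection $Z'_n\to A$ is the quotient by the kernel of $G\to G_0$. Hence $Z_n'/G=A/G_0=\PP^2$. Let $Z_n$ be a connected component of $Z'_n$ and let $G_n$ be its stabilizer. Then $Z_n/G_n=\PP^2$, and $H_{Z_n}$ is the pullback of $H_A$ by the second projection.

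The first projection $Z_n\to Z$ is \'etale. So $Z_n$ is smooth and $p(Z_n)=\frac14K_{Z_n}^2$, by Proposition \ref{prop Z}. Moreover $K_{Z_n}$ is numerically the pullback, by the second projection, of $\frac32[n]^*H_A\equiv\frac32n^2H_A$.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
{\bf (1)} Choose a very ample divisor $L$ on $S$ such that $K_S+L$ is ample, and put
\[
\lambda_1=\frac{K_SL}{L^2},\qquad\lambda_2=\frac{K_S^2}{L^2},\qquad\lambda_3=\frac{p(S)}{L^2}.
\]
Let $G$ be the group of Construction \ref{constr Z}, let $e=|G|$, and let $W$ be three copies of its regular representation. The same $e$ and $W$ serve for every subgroup of $G$. Hence the positive integers $\alpha$ and $\beta$ of \eqref{eq alpha beta} are the same for all the surfaces $Z_n$.

Let $n,a\geq1$ and $b_1,\dots,b_5\geq3$ be integers, and put $k=3n^2/2$. We apply Proposition \ref{prop join} to $Z_n$, $G_n$ and $a$. Then we apply Proposition \ref{prop double} five times in succession, with the integers $b_1,\dots,b_5$. The result is a surface $X$ with finite morphisms $f\colon X\to S$ and $X\to\PP^2$ such that $f^*\colon\Pic(S)_\QQ\to\Pic(X)_\QQ$ is an isomorphism, $f^*L\equiv aH_X$, and
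\[
K_X\equiv f^*K_S+\kappa H_X,\qquad\text{where }\ \kappa=k+\alpha a+b_1+\dots+b_5 .
\]
The class $K_X\equiv f^*(K_S+L)+(\kappa-a)H_X$ is ample. The same propositions, together with Proposition \ref{prop tower}, give
\begin{equation}\label{eq final}
\frac{K_X^2}{H_X^2}=\kappa^2+2\lambda_1\kappa a+\lambda_2a^2,\qquad
\frac{p(X)}{H_X^2}=\frac{k^2}{4}+(\lambda_3-\beta)a^2-3\sum_{j=1}^5b_j^2 .
\end{equation}

Let $\tau=1-2/r$, so that $-3<\tau<1/4$. By \eqref{eq tau} and \eqref{eq final}, the slope of $X$ equals $r$ if and only if $(k,a,b_1,\dots,b_5)$ is a zero of the rational quadratic form
\[
Q=\frac{k^2}{4}+(\lambda_3-\beta)a^2-3\sum_{j=1}^5b_j^2-\tau\big(\kappa^2+2\lambda_1\kappa a+\lambda_2a^2\big).
\]
On the hyperplane $a=0$ this form differs from a nondegenerate form of rank $6$ by a multiple of $\kappa^2$. So $Q$ has rank at least $5$. Its value at the basis vector corresponding to $k$ is $\frac14-\tau>0$, and at the one corresponding to $b_1$ it is $-3-\tau<0$. By continuity $Q$ takes both signs on $\RR_{>0}^7$. By Lemma \ref{lemma Meyer} it has a zero $(k^0,a^0,b_1^0,\dots,b^0_5)$ in positive integers.

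Multiply this zero by $6k^0t^2$, where $t$ is any positive integer. The first coordinate becomes $\frac32(2k^0t)^2$, and all the others become integers greater than $3$. So the construction applies with $n=2k^0t$, and it gives a surface of slope $r$. By \eqref{eq final}, the number $c_2(X)=K_X^2/r$ tends to infinity with $t$.

It remains to compare $\rho$ and $q$. The map induced by $f^*$ on rational N\'eron--Severi groups is injective because $f$ is finite, and surjective by what we have proved. So $\rho(X)=\rho(S)$. It follows that $\Pic^0(S)_\QQ\to\Pic^0(X)_\QQ$ is an isomorphism too, whence $q(X)=q(S)$.

\medskip

{\bf (2)} By (1) it suffices to find one surface $S$ with $\rho(S)=1$ and $q(S)=q$. For $q=0$ we take $\PP^2$, and for $q=2$ a very general principally polarized abelian surface. For $q\geq3$ we embed a very general principally polarized abelian variety of dimension $q$ in a projective space, and we cut it by $q-2$ very general quartics. By Theorem \ref{thm RS} and Lemma \ref{lemma regularity}, the resulting surface has the same Picard group as the abelian variety.
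\end{proof}

\begin{remark}\label{rem limits}
Every surface constructed above has a finite \'etale cover which maps onto the abelian surface $A$, so its fundamental group is infinite. We do not know whether a simply connected surface of general type with $\rho=1$ can have positive signature.

The number $8/3$ enters the proof only as the slope of the surfaces $Z_n$. To go further by this method one needs smooth Galois covers of $\PP^2$, of bounded degree and with branch curves of unbounded degree, whose slopes have a larger limit.
\end{remark}

\end{document}
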